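\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\sm{\smallsetminus}

\title{The F-conjecture up to a Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a logarithmic factor, by how much the strong form of the
F-conjecture fails over any field, and by how much the F-conjecture itself
fails in positive characteristic. Write an F-nef divisor on Kapranov's model of
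$\overline{M}_{0,n+1}$ as $d\,\psi-\sum m_I\delta_I$. We show that it becomes an
effective sum of boundary divisors once $d$ is multiplied by $\sqrt n$, and that
no factor of smaller order than $\sqrt{n/\log n}$ has this property. In every
positive characteristic, a factor of order $\sqrt{n/\log n}$ is needed
even to obtain non-negative degree on conics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and summary}

A divisor on $\overline{M}_{0,n+1}$ is called F-nef if it has non-negative degree on
the one-dimensional boundary strata, the F-curves. The F-conjecture, see \cite{KeMc},
\cite{GKM}, asserts that F-nef divisors are nef. Its strong form, Question 0.13 of
\cite{GKM}, asserts that they are effective sums of boundary divisors. Both hold for
at most eight marked points, by work of Fedorchuk and Mellit \cite{FeMe}. Pixton
\cite{Pix} disproved the strong form for twelve points. Very recently Alexeev
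disproved the F-conjecture, by explicit examples in every positive characteristic
\cite{Ale2} and by an ergodic argument in characteristic zero \cite{Ale1}.

\smallskip

These counterexamples leave open whether the two conjectures are true up to a
constant factor. One can make the problem precise using Kapranov's description of
$\overline{M}_{0,n+1}$ as a blowup of $\P^{n-2}$, in which a divisor class is given by
a degree $d$ and by multiplicities along the centers of the blowups. Let $\beta(n)$ be
the least factor by which one has to multiply $d$, keeping the multiplicities, in
order to turn every F-nef divisor into an effective sum of boundary divisors. Let
$\gamma_k(n)\leq \beta(n)$ be the least factor needed to obtain non-negative degree on
all curves, over an algebraically closed field $k$, that meet the interior
$M_{0,n+1}$. The conjectures predict that both factors equal $1$, and the results
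quoted above say that this is not always so.

\smallskip

We prove that, with an absolute constant $c>0$,
$$ c\,\sqrt{\frac{n}{\log n}}\ \leq\ \beta(n)\ \leq\ \sqrt n $$
over every field, and that
$$ \frac{2c}{p}\,\sqrt{\frac{n}{\log n}}\ \leq\ \gamma_k(n)\ \leq\ \sqrt n $$
when $k$ has characteristic $p>0$. Thus no constant factor suffices, and the exact
exponent of growth is $1/2$. We do not determine the power of the logarithm, and we
do not know whether $\gamma_k(n)$ is bounded in characteristic zero.

\smallskip

In Section \ref{setSec} we translate divisors into functions on subsets of the
marked points and we define the two factors. In Section \ref{upSec} we prove the upper
bound, by decomposing an F-nef function into superadditive ones.

\smallskip

The next three sections construct the divisors for the lower bound. In Section
\ref{polySec} we take as marked points a random set of quadratic polynomials over
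$\F_q$, and we study its {\em blocks}, the subsets with a given value at a given
point. In Section \ref{blockSec} we attach a supermodular function to each block. The
sum of these functions is large on every block, but it gives a divisor of too high a
degree. In Section \ref{truncSec} we lower the degree by a factor of order $q$,
by truncating the sum. The main point is that the truncation preserves the
F-inequalities.

\smallskip

In Section \ref{conSec} we evaluate the resulting divisor on the conic defined by the
polynomials, and we deduce the lower bounds. We also show that the same divisors
need only the factor $2$ on conics in characteristic zero.

\bigskip

\section{F-nef divisors and set functions}\label{setSec}

Let $k$ be an algebraically closed field and $Q$ a set with $n\geq 3$ elements. We
write $\overline{M}_Q\simeq \overline{M}_{0,n+1}$ for the moduli space of stable curves
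of genus zero marked by $Q\cup\{\infty\}$. Divisor classes have real coefficients, and
logarithms are natural.

\subsection{Kapranov's model}\label{KapSec}

For $I\subset Q$ with $2\leq |I|\leq n-1$, let $\delta_I$ be the boundary divisor of
curves with a node separating $I$ from the other marks. Sums involving $\delta_I$ run
over such $I$. Let $\psi$ be the cotangent class at $\infty$. We use the following
facts, valid in every characteristic, see \cite{Kap1}, \cite{Kap2}, \cite{Keel},
\cite{KeMc}.

\begin{enumerate}
\item There is a birational morphism $\kappa:\overline{M}_Q\to\P^{n-2}$ with
$\kappa^*\cO(1)=\psi$. It sends $(\P^1;\infty,(x_a)_{a\in Q})$ to the vector $(x_a)$, taken
up to common translation and scaling. It contracts the $\delta_I$ with $|I|\geq 3$.
\item The classes $\psi$ and $\delta_I$ with $|I|\geq 3$ form a basis of the Picard group.
For any $a\neq b$ in $Q$ one has
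\begin{equation}\label{psirel}
\psi=\sum_{I\ni a,b}\delta_I .
\end{equation}
\item Classes of F-curves correspond to triples of disjoint non-empty subsets
$A_1,A_2,A_3$ of $Q$. Let $A$ be their union. On such a curve $\delta_I$ has degree $1$ if
$I$ is one of the sets $A\sm A_i$, degree $-1$ if $I$ is one of $A_1,A_2,A_3,A$, and
degree $0$ otherwise. The class $\psi$ has degree $1$ if $A=Q$ and $0$ otherwise.
\end{enumerate}

Hence every divisor class can be written uniquely as
$$ D_g=g(Q)\,\psi-\sum_I g(I)\,\delta_I , $$
where $g$ is a real function on the subsets of $Q$ that vanishes on sets with at most
two elements. We call $d=g(Q)$ the {\em degree} of $D_g$. The class $D_g$ is F-nef if and
only if $g$ satisfies the {\em F-inequalities}
\begin{equation}\label{Fineq}
g(A)+\sum_{i=1}^3 g(A_i)\ \geq\ \sum_{i=1}^3 g(A\sm A_i),
\qquad A=A_1\sqcup A_2\sqcup A_3 .
\end{equation}
If some $A_i$ is empty this is an identity, so we allow empty sets from now on.

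\smallskip

For $a\in Q$ and $S\subset Q\sm\{a\}$ put $h_a(S)=g(S\cup\{a\})-g(S)$. Given a total
order on a subset $I$, let $I_{<a}$ be the set of elements of $I$ preceding $a$. Then
\begin{equation}\label{telescope}
g(I)=\sum_{a\in I}h_a(I_{<a}).
\end{equation}

\begin{lemma}\label{superadd}
If $D_g$ is F-nef, then each $h_a$ is non-negative and superadditive, that is,
$h_a(S\cup S')\geq h_a(S)+h_a(S')$ for disjoint $S,S'$. In particular $g\geq 0$.
\end{lemma}

\proof Superadditivity is \eqref{Fineq} for the triple $\{a\},S,S'$. Since $h_a$ vanishes
on sets with at most one element, it follows that $h_a\geq 0$. The last assertion
follows from \eqref{telescope}.
\endproof

\subsection{The two factors}

For a class $D$ of degree $d$ and a real number $\tau$, we put
$$ D^{[\tau]}=D+(\tau-1)\,d\,\psi . $$
This class has degree $\tau d$ and the same multiplicities $g(I)$ as $D$.

\begin{definition}\label{factors}
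The number $\beta(n)$ is the infimum of all $\tau\geq 1$ such that, for every F-nef $D$
on $\overline{M}_Q$, the class $D^{[\tau]}$ is a non-negative combination of the
$\delta_I$. The number $\gamma_k(n)$ is the infimum of all $\tau\geq 1$ such that
$D^{[\tau]}\cdot C\geq 0$ for every F-nef $D$ and every irreducible curve
$C\subset\overline{M}_Q$ that meets the interior.
\end{definition}

Both conditions are preserved when $\tau$ increases. By \S\ref{KapSec} the number
$\beta(n)$ does not depend on $k$. Boundary divisors have non-negative degree on curves
meeting the interior, so $\gamma_k(n)\leq\beta(n)$ for all $k$.

\begin{remark}
The restriction to curves meeting the interior is the usual one. Every curve meets
the interior of some stratum, which is a product of smaller moduli spaces, and F-nef
classes restrict to F-nef classes on the factors. So the F-conjecture over $k$, for
all $n$, is equivalent to $\gamma_k(n)=1$ for all $n$.
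\end{remark}

\begin{example}\label{lines}
(Compare Remark 3.12 of \cite{Ale1}.) Suppose that $C$ meets the interior and
$\psi\cdot C=1$. By \eqref{psirel}, each pair $a,b$ lies in exactly one set $I$ with
$\delta_I\cdot C\neq 0$, and then $\delta_I\cdot C=1$. Order $Q$. For fixed $a$, the sets
$I_{<a}$ obtained from such $I\ni a$ are disjoint. For F-nef $D_g$ we get
$\sum_I g(I)\,\delta_I\cdot C\leq\sum_a h_a(Q_{<a})=g(Q)$, that is, $D_g\cdot C\geq 0$.
\end{example}

Thus lines in $\P^{n-2}$ need no factor at all. Our lower bounds come from the next
case. By a {\em conic} in $\overline{M}_Q$ we mean the strict transform of a smooth conic
of $\P^{n-2}$ that lies in none of the hyperplanes $x_a=x_b$.

\bigskip

\section{Superadditive functions and boundary divisors}\label{upSec}

The following lemma is a dual form of the greedy approximation for weighted set
packing of Lehmann, O'Callaghan and Shoham \cite{LOS}.

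\begin{lemma}\label{greedy}
Let $h$ be a non-negative superadditive function on the subsets of a set $U$ with
$N\geq 1$ elements. There are numbers $c_b\geq 0$, $b\in U$, such that
$\sum_{b\in S}c_b\geq h(S)$ for all $S\subset U$ and $\sum_{b\in U}c_b\leq\sqrt N\,h(U)$.
\end{lemma}

\proof Partition $U$ into sets $S_1,S_2,\ldots$, where $S_j$ maximizes $h(S)/\sqrt{|S|}$
among the non-empty sets $S$ disjoint from $S_1,\ldots,S_{j-1}$. For $b\in S_j$ put
$$ c_b=\frac{\sqrt N\,h(S_j)}{2\,|S_j|}+\frac{h(U)}{2\sqrt N}. $$
Since $\sum_j h(S_j)\leq h(U)$, the sum of the $c_b$ is at most $\sqrt N\,h(U)$. We have
$h(\emptyset)=0$. For non-empty $S$, let $S_j$ be the first part that it meets. Then
$$ \sum_{b\in S}c_b\ \geq\ \frac{h(S_j)}{2}\left(\frac{\sqrt N}{|S_j|}+\frac{|S|}{\sqrt N}\right)
\ \geq\ h(S_j)\sqrt{\frac{|S|}{|S_j|}}\ \geq\ h(S), $$
where the last inequality holds because $S$ was a candidate for $S_j$.
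\endproof

As in \cite{Fed}, we obtain boundary expressions from weights on pairs of marks.

\begin{theorem}\label{upper}
If $D$ is F-nef on $\overline{M}_{0,n+1}$, then $D^{[\sqrt n]}$ is a non-negative
combination of boundary divisors. Hence $\beta(n)\leq\sqrt n$.
\end{theorem}

\proof Let $D=D_g$ have degree $d$, and order $Q$. For each $a$ other than the first
element, apply Lemma \ref{greedy} to $h_a$ on the set $Q_{<a}$. This gives numbers
$c_{ab}\geq 0$ for $b<a$. Let $c(I)$ be the sum of the $c_{ab}$ with $a,b\in I$. By
\eqref{telescope},
$$ c(I)\geq\sum_{a\in I}h_a(I_{<a})=g(I),\qquad
c(Q)\leq\sqrt n\,\sum_{a\in Q}h_a(Q_{<a})=\sqrt n\,d . $$
By \eqref{psirel} we have $c(Q)\,\psi=\sum_I c(I)\,\delta_I$. Therefore
$$ D^{[\sqrt n]}=\big(\sqrt n\,d-c(Q)\big)\,\psi+\sum_I\big(c(I)-g(I)\big)\,\delta_I . $$
All coefficients are non-negative, and $\psi$ is itself a sum of boundary divisors.
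\endproof

\bigskip

\section{Quadratic polynomials over finite fields}\label{polySec}

The divisors of \cite{Pix} and \cite{Ale2} have large multiplicities at the blocks of a
design, and in \cite{Ale2} the blocks come from polynomials over a finite field that
take equal values. We keep this general plan. In the examples of \cite{Pix} and in the
main family of \cite{Ale2}, a block contains almost half of the marks. Our blocks
contain a fraction of about $1/q$ of the marks, and the divisor is built in a different
way.

\smallskip

Until the end of Section \ref{truncSec} we fix a prime power $q\geq 10^8$ and a multiple
$m$ of $4800$ with
$$ 150000\,\log q\ \leq\ m\ \leq\ 160000\,\log q . $$
Then $m\leq q$. We have made no attempt to optimize the constants.

\subsection{Planes and lines}

Let $V\simeq\F_q^3$ be the space of polynomials of degree at most two over $\F_q$. The
word {\em plane} will refer only to the $q^2$ sets
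$$ H_{x,y}=\{a\in V\,|\,a(x)=y\},\qquad x,y\in\F_q . $$
Distinct planes with the same $x$ are disjoint. The word {\em line} will refer only to
intersections of two planes with different $x$. There are fewer than $q^4$ lines, each
an affine line with $q$ points. A non-zero polynomial in $V$ has at most two roots, so
each line lies in exactly two planes and meets any other plane in at most one point.

\begin{definition}\label{scattered}
A sequence of lines $\ell_1,\ldots,\ell_N$ is {\em scattered} if each $\ell_i$ has at most
$q/50$ points in $\ell_1\cup\cdots\cup\ell_{i-1}$.
\end{definition}

For instance, any sequence of at most $\lceil q/50\rceil$ distinct lines is scattered.

\begin{lemma}\label{sample}
There is a subset $P\subset V$ with the following properties.

(1) Every line $\ell$ satisfies $0.99\,m\leq|P\cap\ell|\leq 1.01\,m$.

(2) For every scattered sequence $\ell_1,\ldots,\ell_N$ and every $Y\subset P$,
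$$ |Y|\ \geq\ \sum_{i=1}^N|Y\cap\ell_i|-0.04\,mN . $$
\end{lemma}

\proof Put each element of $V$ into $P$ independently with probability $m/q$. We use
the Chernoff bounds (Theorem 2.1 of \cite{JLR}): a binomial variable $\xi$ with mean $\mu$
satisfies $\Pr(\xi\leq\mu-s)\leq e^{-s^2/(2\mu)}$ for $s\geq 0$, and
$\Pr(\xi\geq\mu+s)\leq e^{-s^2/(3\mu)}$ for $0\leq s\leq\mu$.

A given line contains more than $1.01\,m$ points of $P$ with probability at most
$e^{-m/30000}\leq q^{-5}$. If $U$ is a union of $N$ given lines, then $|P\cap U|$ has mean
$m|U|/q\leq mN$, so the inequality
\begin{equation}\label{lowertail}
|P\cap U|\ \geq\ m|U|/q-0.01\,mN
\end{equation}
fails with probability at most $e^{-mN/20000}\leq q^{-5N}$. There are fewer than $q^{4N}$
sequences of $N$ lines, so the total probability of failure is at most
$q^{-1}+\sum_{N\geq 1}q^{-N}<1$. Choose $P$ for which no failure occurs. Then (1) holds,
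the lower bound being \eqref{lowertail} for $N=1$.

The union $U$ of a scattered sequence has at least $0.98\,qN$ points, so
$|P\cap U|\geq 0.97\,mN$. The difference $\sum_i|Y\cap\ell_i|-|Y\cap U|$ is a
non-decreasing function of $Y$, and for $Y=P$ it is at most $(1.01-0.97)\,mN$. This
gives (2).
\endproof

\subsection{Blocks}

We fix such a set $P$ and write $\nu=|P|$. The {\em blocks} are the sets $B=P\cap H$,
where $H$ is a plane. A plane is a disjoint union of $q$ lines and $V$ is a disjoint
union of $q$ planes, so
$$ 0.99\,mq\leq|B|\leq 1.01\,mq,\qquad 0.99\,mq^2\leq\nu\leq 1.01\,mq^2 . $$
Blocks coming from different planes have at most $1.01\,m$ points in common. In
particular there are $q^2$ distinct blocks. Put
$$ R=\frac{mq}{1600}. $$
We say that a set $T\subset P$ {\em fills} the block $B$ if $|B\sm T|<4R$.

\begin{lemma}\label{fewblocks}
If $|T|\leq 0.9\,\nu$ and $T$ fills exactly $r$ blocks, then $r\leq 20\,q$ and
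$rR\leq|T|/70$.
\end{lemma}

\proof We may assume $r\geq 1$. Let $e(a)$ be the number of these blocks that contain
$a$. Then
$$ \sum_{a\in T}e(a)\geq 0.9875\,mq\,r,\qquad \sum_{a\in P}e(a)^2\leq 1.01\,m\,r\,(q+r). $$
The Cauchy--Schwarz inequality gives $0.96\,mq^2r\leq(q+r)\,|T|$. Since
$|T|\leq 0.91\,mq^2$, we get $0.96\,r\leq 0.91\,(q+r)$, hence $r\leq 20\,q$. Substituting
this back, we find $|T|\geq 0.96\,mq\,r/21\geq 70\,rR$.
\endproof

\bigskip

\section{Supermodular functions on blocks}\label{blockSec}

We fix a block $B=P\cap H$. We need a function of $T\subset P$ that is of order $|B|$ at
$T=B$ and changes by at most one when a point is added. We also need a point to
contribute to it only when $T$ contains most of $P\cap\ell$ for every line
$\ell\subset H$ through that point. We obtain it from a predimension of the kind used by
Hrushovski \cite{Hr}.

\subsection{The predimension}

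For $Y\subset B$ put
$$ \varphi(Y)=|Y|-\sum_{\ell\subset H}\max\big(0,\,|Y\cap\ell|-m/3\big), $$
where $\ell$ runs over the lines in $H$. A convex function of $|Y\cap\ell|$ is
supermodular in $Y$, so
\begin{equation}\label{submod}
\varphi(Y\cup Y')+\varphi(Y\cap Y')\leq\varphi(Y)+\varphi(Y').
\end{equation}

\begin{lemma}\label{predim}
If $|Y|\leq 8R$, then $\varphi(Y)\geq|Y|/4$.
\end{lemma}

\proof Let $\ell_1,\ldots,\ell_N$ be the lines in $H$ with more than $m/3$ points of $Y$.
If $N\geq\lceil q/50\rceil$, then Lemma \ref{sample} (2), applied to the first
$\lceil q/50\rceil$ of them, gives $|Y|\geq 0.29\,mq/50>mq/200=8R$. So
$N<\lceil q/50\rceil$, and the whole sequence is scattered. The same lemma now gives
$$ \varphi(Y)=|Y|-\sum_i|Y\cap\ell_i|+mN/3\ \geq\ 0.29\,mN . $$
On the other hand $|Y|-\varphi(Y)\leq(1.01-1/3)\,mN\leq 3\,\varphi(Y)$.
\endproof

\subsection{Block functions and cores}

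\begin{definition}\label{defw}
A set $Y$ is {\em admissible} for $T\subset P$ if $B\sm T\subset Y\subset B$ and
$|Y|\leq 8R$. We define $w_B(T)$ as the maximum of $0$ and of the numbers
$R-\varphi(Y)$, with $Y$ admissible for $T$.
\end{definition}

\begin{proposition}\label{blockfn}
The function $w_B$ takes integer values between $0$ and $R$, depends only on $T\cap B$,
and has the following properties.

(1) $w_B(B)=R$. If $w_B(T)>0$, then $T$ fills $B$.

(2) $0\leq w_B(T\cup\{a\})-w_B(T)\leq 1$ for all $a\in P$.

(3) $w_B(T\cup T')+w_B(T\cap T')\geq w_B(T)+w_B(T')$.

(4) If $w_B(T)>0$, there is a subset $K\subset T\cap B$ with $w_B(K)=w_B(T)$, such that
every line $\ell\subset H$ meeting $K$ satisfies $|(P\cap\ell)\sm K|<m/3$.
\end{proposition}

We call a set $K$ as in (4) a {\em core} of $T$ in $B$.

\proof The numbers $R$ and $m/3$ are integers, and $\varphi\geq 0$ on admissible sets by
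Lemma \ref{predim}. The empty set is admissible for $B$, so $w_B(B)=R$. If $w_B(T)>0$,
then every $Y$ attaining the maximum satisfies
\begin{equation}\label{smallY}
|Y|\leq 4\,\varphi(Y)<4R .
\end{equation}
This proves (1).

(2) A set admissible for $T$ is admissible for $T\cup\{a\}$, which gives the first
inequality. For the second we may assume that $a\in B$ and $w_B(T\cup\{a\})>0$. If $Y$ is
optimal for $T\cup\{a\}$, then $Y\cup\{a\}$ is admissible for $T$ by \eqref{smallY}, and
$\varphi(Y\cup\{a\})\leq\varphi(Y)+1$.

(3) If $w_B(T)$ or $w_B(T')$ is zero, this follows from monotonicity. Otherwise let
$Y,Y'$ be optimal for $T,T'$. By \eqref{smallY}, the set $Y\cup Y'$ is admissible for
$T\cap T'$, and $Y\cap Y'$ is admissible for $T\cup T'$. Now use \eqref{submod}.

(4) Let $Y$ be maximal under inclusion among the optimal sets for $T$, and put
$K=B\sm Y$. Then $K\subset T$ and $Y$ is admissible for $K$, so $w_B(K)=w_B(T)$. Suppose
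that $a\in K\cap\ell$ and $|Y\cap\ell|\geq m/3$. Then $Y\cup\{a\}$ is admissible for $T$
and $\varphi(Y\cup\{a\})\leq\varphi(Y)$, which contradicts the choice of $Y$. Since
$Y\cap\ell=(P\cap\ell)\sm K$, the assertion follows.
\endproof

\bigskip

\section{Truncation and the F-inequalities}\label{truncSec}

Let $W=\sum_B w_B$, the sum over all blocks. By Proposition \ref{blockfn} (1) and Lemma
\ref{fewblocks},
\begin{equation}\label{Wsmall}
W(T)\leq|T|/70\qquad\text{if } |T|\leq 0.9\,\nu .
\end{equation}
In contrast, $W(P)=q^2R$ is of order $q\,\nu$. We now replace $W$ by a function whose
value on $P$ is of order $\nu$.

\subsection{The truncated function}

Put $\Lambda=10^{10}$. The next definition is a variant, with a bound on the size of $T$,
of the convolution of a supermodular function with a modular one, see \cite{Lov}.

\begin{definition}\label{defg0}
For $S\subset P$ we put
$$ g_0(S)=\max\big\{\,W(T)-\Lambda\,|T\sm S|\ \big|\ T\subset P,\ |T|\leq 0.9\,\nu\,\big\}. $$
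\end{definition}

\begin{lemma}\label{g0basic}
The function $g_0$ is non-negative and vanishes on sets with at most two elements. It
satisfies $0\leq g_0(S\cup\{a\})-g_0(S)\leq\Lambda$, and $g_0(B)\geq R$ for every block $B$.
\end{lemma}

\proof The choices $T=\emptyset$ and $T=B$ give the two lower bounds. If $|S|\leq 2$, then
\eqref{Wsmall} and the integrality of $W$ give $W(T)\leq\max(0,|T|-2)\leq|T\sm S|$. Adding a
point to $S$ increases each term of the maximum by $0$ or $\Lambda$.
\endproof

\subsection{The F-inequalities on small sets}

To prove \eqref{Fineq} for $g_0$, we recombine three optimal sets for the right hand
side into four candidates for the left hand side. This is how Hayden, Headrick and
Maloney \cite{HHM} prove an inequality of the same shape for minimal surfaces. The
difficulty here is that one point may be needed by two of the candidates for the
$A_i$. The cores allow us to compensate for such points.

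\begin{proposition}\label{smallF}
The function $g_0$ satisfies \eqref{Fineq} whenever $|A|\leq 0.8\,\nu$.
\end{proposition}

\proof Put $S_i=A\sm A_i$ and choose $T_i$ attaining the maximum for $g_0(S_i)$. Since
$g_0\geq 0$, the bound \eqref{Wsmall} gives $|T_i\sm S_i|\leq\nu/70$. Then $T_i\cup S_i$ has
at most $0.9\,\nu$ elements and also attains the maximum, so we may assume
$T_i\supset S_i$. Put
$$ T=T_1\cup T_2\cup T_3,\qquad U_i=\bigcap_{j\neq i}T_j,\qquad Z=T_1\cap T_2\cap T_3 . $$
We have $|T|\leq 0.8\,\nu+3\nu/70<0.9\,\nu$, so all subsets of $T$ are allowed in Definition
\ref{defg0}. Let $\cB$ be the set of blocks filled by $T$. By Lemma \ref{fewblocks},
$|\cB|\leq 20\,q$.

\smallskip

{\em Step 1: for every block $B$, one of the numbers $w_B(T_i)$ is zero.} A point $a\in Z$
lies in $T_i\sm S_i$ for some $i$, because $S_1\cap S_2\cap S_3=\emptyset$. By the optimality
of $T_i$ we have $W(T_i)-W(T_i\sm\{a\})\geq\Lambda$. By Proposition \ref{blockfn} (1) and
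(2), the point $a$ then lies in at least $\Lambda$ blocks of $\cB$. So for any block $B$,
$$ (\Lambda-1)\,|B\cap Z|\ \leq\sum_{B'\in\cB,\ B'\neq B}|B\cap B'|\ \leq\ 20.2\,mq , $$
and $|B\cap Z|<mq/2$. If all three $w_B(T_i)$ were positive, we would have
$|B\cap Z|\geq|B|-12R>mq/2$. This proves the claim.

If $w_B(T_i)=0$, then the other two values add up to at most $w_B(T)+w_B(U_i)$, by
Proposition \ref{blockfn} (2) and (3). Summing over the blocks, we obtain
\begin{equation}\label{step1}
W(T)+\sum_i W(U_i)\ \geq\ \sum_i W(T_i).
\end{equation}

\smallskip

{\em Step 2: the candidates.} We say that a block $B$ has {\em color} $i$ if $w_B(U_i)>0$.
Colored blocks belong to $\cB$, and by Step 1 a block has at most one color. For each
block $B$ of color $i$ choose a core $K_B$ of $U_i$ in $B$.

Let $X$ be the set of points that lie in the cores of two blocks of different colors.
Then $X\subset Z$. Write $X=X'\sqcup X''$, where $X'$ consists of the points of $X$ that lie
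in at most $\Lambda/2$ cores altogether. Let $K_i\subset U_i$ be the union of the cores of
the blocks of color $i$, with the points of $X'$ removed. For a block of color $i$,
$$ w_B(K_i)\geq w_B(K_B\sm X')\geq w_B(U_i)-|K_B\cap X'| . $$
Therefore
\begin{equation}\label{step2}
\sum_i W(K_i)\ \geq\ \sum_i W(U_i)-\frac{\Lambda}{2}\,|X'| .
\end{equation}

\smallskip

{\em Step 3: the penalties.} We claim that
\begin{equation}\label{step3}
|T\sm A|+\sum_i|K_i\sm A_i|-\sum_i|T_i\sm S_i|\ \leq\ |X''|-|X'| .
\end{equation}
We bound the contribution of each point $a$ to the left hand side.

Suppose first that $a\notin Z$. If $a\in A_i$, then $a$ lies in $U_i$ and in no other $U_j$,
so it contributes $0$. If $a\notin A$, it lies in $j\leq 2$ of the sets $T_i$, and in at
most $j$ of the four sets $T,K_1,K_2,K_3$. So it contributes at most $0$.

Now let $a\in Z$ lie in $e$ of the sets $K_i$. If $a\in A$, it contributes at most
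$\min(e,2)-1$. If $a\notin A$, it contributes $1+e-3$, which is also at most
$\min(e,2)-1$. This bound is at most $1$ on $X''$. It equals $-1$ on $X'$, where $e=0$, and
it is at most $0$ on $Z\sm X$, where $e\leq 1$. This proves \eqref{step3}.

\smallskip

{\em Step 4: $|X'|\geq 2\,|X''|$.} Let $\cL$ be the set of lines $H\cap H'$ such that the
blocks $B=P\cap H$ and $B'=P\cap H'$ have different colors and
$K_B\cap K_{B'}\neq\emptyset$. By Proposition \ref{blockfn} (4), every $\ell\in\cL$ satisfies
\begin{equation}\label{richlines}
|X\cap\ell|\ \geq\ 0.99\,m-2m/3\ \geq\ 0.32\,m .
\end{equation}
A point of $X''$ lies in at least $\Lambda/2+1$ cores, not all of one color. They form at
least $\Lambda/2$ pairs of different colors, and distinct pairs give distinct lines of
$\cL$ through the point. Hence
\begin{equation}\label{heavy}
\frac{\Lambda}{2}\,|X''|\ \leq\ 1.01\,m\,|\cL| .
\end{equation}

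Call a point of $V$ {\em crowded} if it lies on the planes of at least $2002$ colored
blocks. There are at most $20\,q$ such planes, and all but at most two of them meet a
given line in at most one point. So a line has at most $20\,q/2000=q/100$ crowded
points. A point that is not crowded lies on at most
$\binom{2001}{2}<2.1\cdot 10^6$ lines of $\cL$.

Choose a scattered sequence $\ell_1,\ldots,\ell_N$ in $\cL$ that cannot be extended
within $\cL$. Every line of $\cL$ has more than $q/50$ points in
$\ell_1\cup\cdots\cup\ell_N$, and at least $q/100$ of these are not crowded. Counting
these incidences in two ways gives $|\cL|\,q/100\leq 2.1\cdot 10^6\,qN$. By Lemma
\ref{sample} (2) and \eqref{richlines}, we also have $|X|\geq 0.28\,mN$. Together with
\eqref{heavy}, this gives
$$ \frac{\Lambda}{2}\,|X''|\ \leq\ 1.01\cdot 2.1\cdot 10^8\,mN\ \leq\ 10^9\,|X| . $$
Thus $|X''|\leq|X|/5$, which proves the claim.

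\smallskip

Finally, we use $T$ as a candidate for $g_0(A)$ and $K_i$ as a candidate for $g_0(A_i)$.
By \eqref{step1}, \eqref{step2} and \eqref{step3},
$$ g_0(A)+\sum_i g_0(A_i)-\sum_i g_0(S_i)\ \geq\
-\frac{\Lambda}{2}\,|X'|-\Lambda\,\big(|X''|-|X'|\big). $$
The right hand side equals $\frac{\Lambda}{2}\big(|X'|-2|X''|\big)$, which is
non-negative by Step 4.
\endproof

\subsection{Extension to all sets}

We remove the restriction on $|A|$ by using the symmetry between a set and its
complement. The distance functions of \cite{Ale2} are also defined by a minimum that
has this symmetry.

\begin{theorem}\label{function}
There is an integer valued function $g$ on the subsets of $P$ that vanishes on sets with
at most two elements, satisfies all the F-inequalities, and has
$$ g(P)=8\Lambda\nu,\qquad g(B)\geq R\ \text{ for every block } B . $$
Moreover $g(P)-g(P\sm\{a\})=16\Lambda$ for all $a\in P$.
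\end{theorem}

\proof Put
$$ s_0(I)=8\Lambda|I|-g_0(I),\qquad s(I)=\min\big(s_0(I),\,s_0(P\sm I)\big), $$
and define $g(I)=8\Lambda|I|-s(I)$. By Lemma \ref{g0basic} we have $s_0(\emptyset)=0$, and
adding a point increases $s_0$ by at least $7\Lambda$ and at most $8\Lambda$. So
$s(I)=s_0(I)$ implies $7|I|\leq 8(\nu-|I|)$, that is, $|I|\leq 8\nu/15$. Applying this to
complements, we see that $g(I)=g_0(I)$ for $|I|<7\nu/15$. This covers the blocks and the
sets with at most two elements. The values of $g$ at $P$ and $P\sm\{a\}$ follow from
$s(P)=0$ and $s(P\sm\{a\})=s(\{a\})=8\Lambda$.

Given $A_1,A_2,A_3$, put $A_0=P\sm A$. Since $s$ takes the same value on a set and on its
complement, \eqref{Fineq} for $g$ is equivalent to
\begin{equation}\label{symF}
s(A_0\cup A_1)+s(A_0\cup A_2)+s(A_0\cup A_3)\ \geq\ \sum_{i=0}^3 s(A_i).
\end{equation}
This inequality is symmetric in the four parts. For each term on the left, choose a
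side of the splitting on which $s=s_0$. This gives three pairs of indices, any two of
which share one index. After renumbering the four parts, they are either
$12,13,23$ or $01,02,03$.

In the first case each of the three unions has at most $8\nu/15$ elements, so
$|A_1\cup A_2\cup A_3|\leq 0.8\,\nu$. By Proposition \ref{smallF}, the left hand side of
\eqref{symF} is at least $s_0(A_1\cup A_2\cup A_3)+\sum_{i=1}^3 s_0(A_i)$. This is at
least the right hand side.

In the second case we use $s_0(A_0\cup A_i)\geq s_0(A_i)+7\Lambda|A_0|$ for $i=1,2,3$,
together with $21\Lambda|A_0|\geq s_0(A_0)$ and $s_0\geq s$.
\endproof

\bigskip

\section{Conics in the moduli space}\label{conSec}

So far the elements of $P$ have been labels. We now let them move as polynomials. The
passage from polynomials to curves in the moduli space is as in \S 2.3 of \cite{Ale2}.

\subsection{Conics in positive characteristic}

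\begin{theorem}\label{conic}
Let $k$ have characteristic $p>0$, let $q\geq 10^8$ be a power of $p$, and let
$n\geq 2\cdot 10^5\,q^2\log q$. There are an integral F-nef divisor $D$ and a conic $C$ in
$\overline{M}_{0,n+1}$ such that
$$ D^{[\tau]}\cdot C<0\qquad\text{for all }\ \tau\leq\frac{q}{3\cdot 10^{14}} . $$
\end{theorem}

\proof Take $P$ and $g$ as in Theorem \ref{function}. Since $\nu\leq 1.01\,mq^2\leq n$, we
can enlarge $P$ to a set $Q$ of $n$ distinct polynomials of degree at most two over $k$.
Extend $g$ by $g(I)=g(I\cap P)$. The extension vanishes on sets with at most two elements
and satisfies \eqref{Fineq}. So $D=D_g$ is F-nef, of degree $d=8\Lambda\nu$.

The formula $t\mapsto(\P^1;\infty,(a(t))_{a\in Q})$ defines a morphism
$f:\P^1\to\overline{M}_Q$ whose image $C$ meets the interior. Every line contains two
points of $P$, so the differences of elements of $Q$ include non-zero multiples of all
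the polynomials $(t-x)(t-x')$ with $x\neq x'$ in $\F_q$. They therefore span all
polynomials of degree at most two. Hence $\kappa\circ f$ embeds $\P^1$ as a smooth conic,
and $\psi\cdot C=2$.

For $x,y\in\F_q$ let $I_{x,y}=\{a\in Q\,|\,a(x)=y\}$. The intersections of these sets with
$P$ are the blocks, so they are $q^2$ distinct proper subsets of $Q$. At $t=x$ the marks
in $I_{x,y}$ come together at $y$, while the other marks stay away from $y$. Thus
$f(x)\in\delta_{I_{x,y}}$ and $\delta_{I_{x,y}}\cdot C\geq 1$. For every $I$ we have
$\delta_I\cdot C\geq 0$, and $g(I)\geq 0$ by Lemma \ref{superadd}. So for $\tau\geq 0$,
$$ D^{[\tau]}\cdot C\ \leq\ 2\tau d-q^2R\ \leq\
mq^2\left(16.16\,\Lambda\,\tau-\frac{q}{1600}\right). $$
Since $1600\cdot 16.16\,\Lambda<3\cdot 10^{14}$ and $D^{[\tau]}\cdot C$ increases with
$\tau$, the theorem follows.
\endproof

\subsection{Growth of the two factors}

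\begin{theorem}\label{main}
Let $c=10^{-18}$ and $n\geq 3$.

(1) If $k$ has characteristic $p>0$, then
$\frac{2c}{p}\sqrt{n/\log n}\leq\gamma_k(n)\leq\sqrt n$.

(2) Over every field, $c\,\sqrt{n/\log n}\leq\beta(n)\leq\sqrt n$.
\end{theorem}

\proof The upper bounds follow from Theorem \ref{upper} and $\gamma_k\leq\beta$.

(1) Put $z=\frac{1}{400}\sqrt{n/\log n}$. If $z/p<10^8$, the lower bound is less than $1$
and there is nothing to prove. Otherwise let $q$ be the largest power of $p$ not
exceeding $z$. Then $q>z/p\geq 10^8$. Since $\log q\leq\frac12\log n$, we also have
$2\cdot 10^5\,q^2\log q\leq n$. Theorem \ref{conic} gives
$$ \gamma_k(n)\ \geq\ \frac{q}{3\cdot 10^{14}}\ \geq\
\frac{1}{1.2\cdot 10^{17}\,p}\,\sqrt{\frac{n}{\log n}} . $$

(2) The number $\beta(n)$ does not depend on the field, so we may apply (1) with $p=2$.
\endproof

\begin{remark}\label{dual}
There is an equivalent statement for curves. Let $\lambda$ be the class of the strict
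transform of a general line in $\P^{n-2}$, so that $D\cdot\lambda$ is the degree of $D$. For
a curve $C$ with $\psi\cdot C=e$ we have
$$ D^{[\tau]}\cdot C=D\cdot\big(C+(\tau-1)\,e\,\lambda\big). $$
The cone spanned by the F-curves is dual to the F-nef cone. Thus, in any characteristic,
a curve of degree $e$ meeting the interior becomes a non-negative combination of
F-curves after adding $(\sqrt n-1)\,e$ times the class of a line. In a fixed positive
characteristic there are conics for which the required multiple of $\lambda$ is at
least of order $\sqrt{n/\log n}$.
\end{remark}

\subsection{Remarks on characteristic zero}

The divisors of Theorem \ref{conic} are defined over $\Z$, but their behavior on conics
depends strongly on the characteristic. The reason is that the additive group of a field
of characteristic zero can be ordered.

\begin{proposition}\label{charzero}
Let $k$ have characteristic zero, let $D_g$ be F-nef on $\overline{M}_Q$, and let $C$ be a
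conic. Then
$$ \sum_I g(I)\ \delta_I\cdot C\ \leq\ 2\sum_{a\in Q}\big(g(Q)-g(Q\sm\{a\})\big). $$
In particular, the divisors constructed in Theorem \ref{conic} satisfy
$D^{[2]}\cdot C\geq 0$ for all conics over $k$.
\end{proposition}

\proof Parametrize $C$ by polynomials $x_a(t)$ of degree at most two, in such a way that
$t=\infty$ maps to the interior. The differences $x_a-x_b$ then have degree two, and they
have no common zero. Blowing up the points where the sections meet (see Proposition 2.2
of \cite{Ale2}, whose proof does not use the characteristic), one finds that
$\delta_I\cdot C$ is the number of pairs $(t_0,j)$, with $t_0\in k$ and $j\in\{1,2\}$, for
which $I$ is an equivalence class of the relation $x_a\equiv x_b\bmod(t-t_0)^j$.

Fix a translation invariant total order on $k$. For each such triple $(I,t_0,j)$, order
$I$ by the values of the derivatives $x_a'(t_0)$, breaking ties arbitrarily, and expand
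$g(I)$ by \eqref{telescope}. Now fix $a$. If $x_b-x_a$ has two distinct roots, its
derivative takes opposite non-zero values at them, so $b$ precedes $a$ at only one of the
two. Hence the sets $I_{<a}$ coming from triples with $a\in I$ and $j=1$ are pairwise
disjoint. So are those with $j=2$, since $x_b-x_a$ has at most one double root. By Lemma
\ref{superadd}, the terms $h_a(I_{<a})$ add up to at most $2\,h_a(Q\sm\{a\})$. Summing over
$a$ gives the inequality.

For the divisors of Theorem \ref{conic}, the right hand side equals $32\Lambda\nu=4d$ by
Theorem \ref{function}. Since $\psi\cdot C=2$, we get $D^{[2]}\cdot C\geq 4d-4d=0$.
\endproof

Thus, in characteristic zero, our results determine the exponent of $\beta(n)$ but give
only the upper bound for $\gamma_k(n)$. The only lower bound we know for the latter is
$\gamma_k(n)>1$ for large $n$, which follows from Theorem 1.1 of \cite{Ale1}.

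\end{document}
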